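\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\eq}{eq}

\begin{document}

\title{Perturbation Resilient $k$-Median and $k$-Means with Steiner Points:\\
A Sharp Parameterized Threshold, and Polynomial Time below Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clustering instance is $\alpha$-perturbation resilient if its optimal solution survives every change of the distances by a factor of at most $\alpha$. We ask how much resilience makes $k$-median and $k$-means exactly solvable in general metrics when the candidate centers may include Steiner points. The known algorithms for this setting need $\alpha>3$. We make two contributions.
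\begin{itemize}
\item We determine the threshold for algorithms that run in time $f(k)\poly(n)$ on polynomially bounded distances. It is $1+2/e\approx1.736$ for $k$-median and $\sqrt{1+8/e}\approx1.986$ for $k$-means. Above these values we find the optimum exactly. Below them no such algorithm exists, unless the randomized Exponential Time Hypothesis fails.
\item We show that polynomial time is possible below factor $2$. For an absolute constant $\sigma>0$ we solve $(2-\sigma)$-resilient $k$-median and $\sqrt{5-\sigma}$-resilient $k$-means exactly.
\end{itemize}
Both algorithms are based on LP relaxations, but neither needs the relaxation to be integral.
\end{abstract}

\section{Introduction}

The standard center-based clustering objectives are NP-hard to optimize, yet they are used with success on real data. A popular explanation is that data worth clustering has a pronounced optimal solution, one that does not depend on the fine details of the distance function. Bilu and Linial~\cite{BL} turned this idea into a definition, and Awasthi, Blum and Sheffet~\cite{ABS} brought it to clustering under the name \emph{perturbation resilience}. The assumption becomes more believable as the perturbation factor $\alpha$ decreases, so the main goal has been to make $\alpha$ small.

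When the centers are chosen among the data points, the factor was reduced from $3$~\cite{ABS} to $1+\sqrt2$~\cite{BaL} and then to $2$~\cite{AMM}. For $k$-center the factor $2$ is optimal~\cite{BHW}. Those algorithms use the fact that every candidate center is itself a point to be clustered. The usual formulation of $k$-median has a separate set of candidates (\emph{Steiner points}). For it the known factors are $2+\sqrt3$ for all center-based objectives~\cite{ABS} and $3+\eps$ for $k$-median~\cite{CS,MM}. Hardness is known only for an unspecified factor $1+\eps_0$~\cite{FKS,Par}.

\begin{question}
How much perturbation resilience is needed to solve $k$-median and $k$-means exactly?
\end{question}

Chekuri and Gupta~\cite{CG} approached resilience through linear programming. They proved that the natural relaxations of $k$-center and two of its variants are integral at $\alpha=2$, and they asked about $k$-median and $k$-means. Integrality is one way for a relaxation to be useful, but a fractional solution may also reveal where the optimum is.

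\begin{question}
Can LP relaxations recover the optimum of a resilient instance without being integral?
\end{question}

\subsection{Our Results}

Fix an integer $p\ge1$ and let a point pay the $p$-th power of the distance to its center. Thus $p=1$ is $k$-median and $p=2$ is $k$-means. Put
\[
\rho_p=1+\frac{3^p-1}{e},\qquad \beta_0=\frac{3^p+1}{2}.
\]
Our first two theorems answer Question 1 for algorithms parameterized by $k$.

\begin{theorem}\label{thm:fpt}
Fix $\alpha$ with $\alpha^p>\rho_p$. There is a randomized algorithm that finds the optimum of every $\alpha$-perturbation resilient instance with probability at least $1/2$. If the nonzero client--facility distances lie in $[1,U]$, it runs in time $(k\log 2U)^{O(k^2\log k)}$ times a polynomial in the input size. This is $f(k)$ times a polynomial whenever $U\le2^{\poly(\log n)}$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix $\alpha>1$ with $\alpha^p<\rho_p$. Unless the randomized Exponential Time Hypothesis fails, no randomized $f(k)\poly(n)$-time algorithm finds the optimum of every $\alpha$-perturbation resilient instance, even if all client--facility distances are $1$ or $3$.
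\end{theorem}

The third theorem has no restriction on $k$ or on the distances.

\begin{theorem}\label{thm:poly}
There is a constant $\sigma=\sigma(p)>0$ and a deterministic polynomial-time algorithm that finds the optimum of every $\alpha$-perturbation resilient instance with $\alpha^p\ge\beta_0-\sigma$.
\end{theorem}

The two algorithms answer Question 2 in different ways.
\begin{itemize}
\item For Theorem~\ref{thm:fpt} we use an LP with a distorted objective. Its optimum either gives constant weight to a true center or tells us where to sample a point unusually close to one. An approximation algorithm alone would not do this, because the clusters still to be found may be negligible in cost next to those already found.
\item For Theorem~\ref{thm:poly} we run the ellipsoid method inside the natural LP polytope. From any fractional point we derive an explicit linear inequality that the unknown optimum must satisfy. The inequality comes from a rounding that uses the optimum and is never executed. Its first-order terms give the factor $\beta_0$, and its second-order terms take us below $\beta_0$.
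\end{itemize}

Our results have two limitations. First, we use arbitrary perturbations, as in~\cite{BL,ABS}, and we ask that the optimal centers be preserved, as in~\cite{CS,FKS}. This is a stronger assumption than the metric resilience of the partition used in~\cite{AMM,CG}. Second, our $\sigma$ is small and we have not optimized it. The polynomial-time threshold for $\alpha^p$ lies between $\rho_p$ and $\beta_0-\sigma$, and we do not determine it.

\begin{question}
Is there a polynomial-time exact algorithm whenever $\alpha^p>\rho_p$?
\end{question}

\subsection{Related Work}

\paragraph{Clustering.}
Approximation within a factor below $\rho_p$ is NP-hard for $p=1,2$~\cite{Feige,JMS}. Cohen-Addad, Gupta, Kumar, Lee and Li~\cite{CGKLL} matched these factors in time $f(k)\poly(n)$, and we borrow their balls around guessed clients. In polynomial time, $k$-median was recently approximated within $2+\eps$~\cite{CGLSS,Byrka1}, then below $2$~\cite{Buhai,Byrka2}, and within $1+2/e+\eps$ in a preprint of OpenAI~\cite{OAI}. These guarantees do not imply exact recovery, and we do not use them. Our rounding does take two ideas from this line. Closing a center when a nearby facility opens is due to Byrka et al.~\cite{Byrka1}, whose analysis also produces the constant $\beta_0$. Letting the closing probability taper with distance is from~\cite{OAI}. Our treatment of a constant number of extra centers is inspired by Li and Svensson~\cite{LS}.

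\paragraph{Perturbation Resilience.}
Angelidakis~\cite{Ang} gave resilient $k$-median instances with a fractional LP optimum. Ben-David and Reyzin~\cite{BR} proved hardness below factor $2$ for center proximity, which is a weaker assumption than resilience. In doubling metrics every $\alpha>1$ suffices~\cite{FKS}, and the same holds in general metrics for the sum of radii~\cite{RR}.

\paragraph{Probabilistically Checkable Proofs.}
The link between resilience and PCPs with a unique proof appears in~\cite{FKS,Par}. Our reduction combines Feige's coverage gadget~\cite{Feige}, certificates of vanishing on a cube~\cite{BS}, and vector-valued encodings as in~\cite{GLRSW}. The new requirement is that \emph{every} set of wrong centers, however small, must suffer the full $1/e$ loss.

\medskip\noindent{\bf Organization:} Section~\ref{sec:prelim} has the definitions and three lemmas on resilient instances. Sections~\ref{sec:fpt}, \ref{sec:hard} and~\ref{sec:poly} prove the three theorems and can be read independently.

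\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions \& Notations}

\paragraph{Clustering.}
An instance consists of clients $J$, facilities $F$, a rational metric $d$ on $J\cup F$ (distance zero is allowed), and an integer $2\le k\le|F|$. We write $n=|J|+|F|$ and $c_{ji}=d(j,i)^p$. A solution is a set $S\subseteq F$ with $|S|\le k$ and an assignment $\phi:J\to S$. Its cost is $\sum_jc_{j\phi(j)}$. The natural LP polytope is
\[
\mathcal P=\Big\{(x,y):\ \sum_ix_{ji}=1\ \ \forall j,\quad \sum_iy_i=k,\quad 0\le x_{ji}\le y_i\le1\ \ \forall j,i\Big\}.
\]

\paragraph{Perturbation Resilience.}
An instance is \emph{$\alpha$-perturbation resilient} if one solution is the unique optimum whenever each $d(j,i)$ is replaced by a number in $[d(j,i),\alpha d(j,i)]$. We put $\beta=\alpha^p$. Decreasing $\alpha$ preserves resilience.

\paragraph{Notation.}
The optimal centers form the set $O$. Client $j$ has center $o(j)$, and $r_j=d(j,o(j))$. The cluster of $o$ is $C_o$, and $n_o=|C_o|$. The center nearest to $o$ is $\nu(o)\ne o$, and $\Delta_o=d(o,\nu(o))$. Let $c^*_{ji}=\beta r_j^p$ if $i=o(j)$, and $c^*_{ji}=c_{ji}$ otherwise. The \emph{excess} and the \emph{changed cost} of an assignment are
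\[
X(\phi)=\sum_j\big(c^*_{j\phi(j)}-\beta r_j^p\big),\qquad
\ch(\phi)=\sum_{j:\,\phi(j)\ne o(j)}\big(r_j^p+c_{j\phi(j)}\big).
\]
The changed cost of $(x,y)\in\mathcal P$ is $\Gamma(x)=\sum_j\sum_{i\ne o(j)}x_{ji}(r_j^p+c_{ji})$. For $5N\le k$, let $G_N$ be the $5N$-th smallest of the numbers $n_o\Delta_o^p$. Finally, $z_+=\max(z,0)$.

\subsection{Some useful lemmas}

The following lemmas concern $\alpha$-perturbation resilient instances with $\alpha>1$ fixed. They are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $X(\phi)\ge0$ for every assignment that uses at most $k$ facilities.
\item[(b)] $d(j,o')>\alpha r_j$ for every center $o'\ne o(j)$. Hence $r_j\le\Delta_{o(j)}/(\alpha-1)$.
\item[(c)] $|O|=k$, no cluster is empty, and no other facility is at distance $0$ from a center.
\item[(d)] For all $i\in F$ and $o\in O$ we have $\sum_{j:\,o(j)\ne i}(\beta r_j^p-c_{ji})_+=O(n_o\Delta_o^p)$.
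\end{enumerate}
\end{lemma}

The next two lemmas are needed only in Section~\ref{sec:poly}. The first says that a few extra centers help little. The second says that it suffices to find an LP point near the optimum.

\begin{lemma}\label{lem:extra}
Let $1\le t\le N\le k/5$. Every assignment that uses at most $k+t$ facilities satisfies $X(\phi)\ge-O(t/N)\ch(\phi)-O(t)G_N$.
\end{lemma}

\begin{lemma}\label{lem:recover}
For all constants $N,C$ there is a polynomial-time procedure that, given $(x,y)\in\mathcal P$ with $\Gamma(x)\le CG_N$, outputs a list of solutions containing the optimum.
\end{lemma}

\section{A Parameterized Algorithm above $\rho_p$}\label{sec:fpt}

Since $\beta>\rho_p$, we can choose a rational $\gamma\in[0.63,\,1-1/e]$ and $\eps\in(0,1]$ such that, after decreasing $\beta$ if necessary,
\[
\beta=\gamma+(1-\gamma)(3^p+4\eps).
\]
Note that $\gamma\beta\ge1.09$. Put $\eta=(1-\gamma)\eps/(\beta-1)$. Constants in this section may depend on $p$ and $\eps$.

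A \emph{state} consists of a set $R\subseteq F$ and $k-|R|$ \emph{slots}. Slot $g$ has a client $\ell_g$, a radius $t_g$, and the ball $B_g=\{i\in F\setminus R:d(\ell_g,i)\le t_g\}$. The state is \emph{consistent} if $R\subseteq O$ and the slots can be matched to the centers in $O\setminus R$ so that each slot $g$ has its center $o_g$ in $B_g$. Define the \emph{cap}
\[
u_j=\min\Big\{d(j,R),\ \min_g\big(d(j,\ell_g)+t_g\big)\Big\}^p .
\]
If we open $R$ and one facility from each ball, client $j$ pays at most $u_j$. We solve the following LP, in which $x_{ji}$ exists only for $i\notin R$ with $c_{ji}\le u_j$.
\[
\boxed{\begin{aligned}
\max\ &\textstyle\sum_{j,i}x_{ji}\,(u_j-\gamma c_{ji})\\
&\textstyle\sum_{i\in B_g}y_{gi}=1 &&\forall g\\
&\textstyle x_{ji}\le y_i:=\sum_{g:\,i\in B_g}y_{gi} &&\forall j,i\\
&\textstyle\sum_ix_{ji}\le1 &&\forall j\\
&x,y\ge0
\end{aligned}}
\]

\subsection{Properties of the LP optimum}

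Fix a consistent state with $R\ne O$ and an optimal LP solution. Let $J_R=\bigcup_{o\in R}C_o$ and $J'=J\setminus J_R$. Put
\[
\Omega=\sum_{j\in J'}r_j^p,\qquad m_j=\sum_ix_{ji},\qquad h_j=\sum_ix_{ji}(u_j-\gamma c_{ji}),\qquad W=\sum_{j\in J}m_ju_j .
\]
Consistency gives $u_j\ge r_j^p$ for all $j$, with equality on $J_R$. Opening $O\setminus R$ and assigning $J'$ to it is feasible. Therefore
\begin{equation}\label{eq:W}
W\ \ge\ \sum_jh_j\ \ge\ \sum_{j\in J'}(u_j-\gamma r_j^p)\ \ge\ \frac13\sum_{j\in J'}u_j\ \ge\ \frac\Omega3 .
\end{equation}

\begin{lemma}\label{lem:dich}
Suppose $y_o<\eta$ for all $o\in O\setminus R$. Let $v_j=(m_ju_j-(3^p+\eps)r_j^p)_+$ and $\xi=\eps/(6\cdot3^p)$. Then $\sum_{j\in J'}v_j\ge\xi W$.
\end{lemma}

\begin{proof}
Let $S$ consist of $R$ and one facility from each slot, drawn independently according to $y_{g\cdot}$. A set $V$ of facilities meets $S$ with probability at least $1-e^{-y(V)}\ge\gamma\sum_{i\in V}x_{ji}$. Integrating over level sets, $\E\max_{i\in S}\omega_i\ge\gamma\sum_ix_{ji}\omega_i$ for all $\omega\ge0$.

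Assign each client to its cheapest facility of $S$ under $c^*$. For $j\in J'$ the cost under $c^*$ exceeds the ordinary cost by at most $(\beta-1)r_j^p$, and only if $o(j)\in S$. So its expectation is at most
\[
u_j-\gamma\sum_ix_{ji}(u_j-c_{ji})+(\beta-1)\eta r_j^p=u_j-h_j+(1-\gamma)(m_ju_j+\eps r_j^p).
\]
For $j\in J_R$ we have $o(j)\in S$ and $u_j=r_j^p$. Its expected contribution to the excess is at most
\[
-\gamma\sum_ix_{ji}(\beta u_j-c_{ji})=-h_j-(\gamma\beta-1)m_ju_j\le-h_j-0.09\,m_ju_j .
\]
The expected excess is nonnegative by Lemma~\ref{lem:basic}(a). Sum over all clients, use the second inequality in~\eqref{eq:W}, and divide by $1-\gamma\le0.37$. This gives
\[
W':=\sum_{j\in J'}m_ju_j\ \ge\ (3^p+3\eps)\,\Omega+0.24\sum_{j\in J_R}m_ju_j .
\]
Hence $W\le6W'$, and $\sum_{J'}v_j\ge W'-(3^p+\eps)\Omega\ge2\eps W'/(3^p+3\eps)\ge\xi W$.
\end{proof}

Put $A=6(k+4^p)/\xi$. Call a client $j$ in the cluster of a center $o\in O\setminus R$ \emph{useful} if
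\[
v_j>0,\qquad u_j\ge\Omega/(An_o),\qquad r_j^p\le A\Omega/n_o .
\]

\begin{lemma}\label{lem:useful}
Under the hypothesis of Lemma~\ref{lem:dich}, $W>0$ and the useful clients have $\sum m_ju_j\ge\xi W/2$.
\end{lemma}

\begin{proof}
A slot of radius $0$ contains only its center, by Lemma~\ref{lem:basic}(c), and that center would have $y_o\ge1$. So all radii are positive. By Lemma~\ref{lem:basic}(b), $u_j>0$ on $J'$, and then $W>0$ by~\eqref{eq:W}.

The clients of $J'$ that fail the second condition have $\sum v_j\le k\Omega/A\le3kW/A$. At most $n_o/A$ clients of $C_o$ fail the third. Let $j$ be one of them and let $j'$ have the smallest cap in $C_o$. The function $u^{1/p}$ is $1$-Lipschitz, so $u_j^{1/p}\le r_j+r_{j'}+u_{j'}^{1/p}\le r_j+2u_{j'}^{1/p}$. Thus $u_j\le2^pr_j^p+4^pu_{j'}$ and $v_j\le4^pu_{j'}$. These clients therefore have $\sum v_j\le4^p\sum_{J'}u_j/A\le3\cdot4^pW/A$. The useful clients are left with $\sum v_j\ge\xi W/2$, and $v_j\le m_ju_j$.
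\end{proof}

\subsection{Proof of Theorem~\ref{thm:fpt}}

Choose a rational $\lambda\in(1,2]$ with $(1+2\lambda^2)^p\le3^p+\eps$. The \emph{grid} consists of $0$ and the powers of $\lambda$ in $[1,2U]$. Start with $R=\emptyset$ and $k$ slots of radius $U$ around any client. This state is consistent. In each step, solve the LP, pick a uniformly random slot $g$, and do one of the following with probability $1/2$ each.
\begin{enumerate}
\item Add to $R$ a uniformly random facility with $y_i\ge\eta$, and delete slot $g$.
\item Draw a client $j$ with probability $m_ju_j/W$. Set $\ell_g=j$ and let $t_g$ be a uniformly random grid value.
\end{enumerate}
Abort if a step is impossible. A step \emph{succeeds} if it is of the first kind and adds $o_g$. It also succeeds if it is of the second kind, the hypothesis of Lemma~\ref{lem:dich} holds, $j$ is a useful client of $C_{o_g}$, and $t_g$ is the least grid value that is at least $r_j$. Success preserves consistency. At most $k/\eta$ facilities have $y_i\ge\eta$. So, by Lemma~\ref{lem:useful}, a step from a consistent state succeeds with probability at least a constant times $1/(k^2\log2U)$.

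We count the successful steps of the second kind on one slot while $R$, and hence $\Omega$, stays fixed. Let $o=o_g$ and let $t$ be the radius before such a step. Since $v_j>0$,
\[
(1+2\lambda^2)r_j<u_j^{1/p}\le d(j,\ell_g)+t\le r_j+2t ,
\]
where $\ell_g$ is the old client of the slot. It follows that $t>\lambda^2r_j$ and $t\ge u_j^{1/p}/3\ge(\Omega/(An_o))^{1/p}/3$. The new radius is at most $\lambda r_j$. So it is below $t/\lambda$, and it is at most $2(A\Omega/n_o)^{1/p}$. If it is $0$, the next successful step enlarges $R$. Hence the slot is updated $O(\log A)=O(\log k)$ times.

Thus $O(k^2\log k)$ successful steps lead to $R=O$. We stop each run after that many steps, make $(k\log2U)^{O(k^2\log k)}$ runs, and return the cheapest solution found. The last sentence of the theorem follows from $(\log n)^t\le t^{O(t)}n$. \qed

\section{A Matching Lower Bound}\label{sec:hard}

The randomized Exponential Time Hypothesis says that, for some $\delta>0$, no randomized algorithm solves 3-SAT on $n_0$ variables in time $2^{\delta n_0}$. By isolation~\cite{CIKP} and sparsification~\cite{IPZ} it implies the following. There are constants $B$ and $\delta_0>0$ such that no randomized $2^{\delta_0n_0}$-time algorithm finds the satisfying assignment of every \emph{uniquely} satisfiable 3-CNF in which each variable occurs in at most $B$ clauses. Fix such a formula. We also use the following low-degree test.

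\begin{theorem}[Harsha, Kumar, Saptharishi and Sudan~\cite{HKSS}]\label{thm:ldt}
There is an absolute constant $c>0$ with the following property. Let $f:\F_q^M\to\F_q$, and let each line $\ell$ carry a polynomial $P_\ell$ of degree at most $D$. Suppose $P_\ell(w)=f(w)$ for at least a $\gamma$ fraction of the pairs $w\in\ell$, and $\gamma>\gamma_0>(D/q)^c$. Then some polynomial of degree at most $D$ agrees with $f$ on at least a $\gamma-\gamma_0$ fraction of $\F_q^M$.
\end{theorem}

\subsection{A polynomial system with a unique solution}

Let $m$ be a large constant. Put $M=3m$, $D=2M$ and $N=\lceil n_0/2^m\rceil$. Let $\F=\F_q$ for a prime $q>D$ chosen below. Split the variables into $2^m$ groups of size $N$, padding with variables that unit clauses force to $0$. An assignment is then a map $\{0,1\}^m\to\{0,1\}^N$.

Write $w\in\F^M$ as three blocks $w^1,w^2,w^3\in\F^m$. Let $\eq$ be the multilinear extension of the equality predicate. For $A_1,A_2,A_3\in\F^N$, let $\Phi(w,A_1,A_2,A_3)$ be the vector with the following $O(N)$ coordinates.
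\begin{itemize}
\item The coordinates of $\eq(w^1,w^2)(A_1-A_2)$, of $\eq(w^1,w^3)(A_1-A_3)$, and of $A_1^2-A_1$ (squared coordinatewise).
\item For each $h\le BN$, the polynomial $\sum_{b\in\{0,1\}^M}\eq(w,b)\,\Pi_{b,h}$. Here $\Pi_{b,h}$ refers to the $h$-th clause whose three literals lie in the groups $b^1,b^2,b^3$. It is the product of the three negated literals, read from $A_1,A_2,A_3$. It is $0$ if there is no such clause. Short clauses repeat a literal.
\end{itemize}
Consider vectors of polynomials $A_1,A_2,A_3,H_1,\dots,H_M$ in $w$, of degree at most $D$, such that
\begin{enumerate}
\item $A_t$ is multilinear and depends only on the block $w^t$;
\item $H_i$ has degree at most $1$ in each of the variables $w_1,\dots,w_{i-1}$;
\item $\Phi(w,A_1(w),A_2(w),A_3(w))=\sum_i(w_i^2-w_i)H_i(w)$.
\end{enumerate}
This system has exactly one solution. Indeed, the third condition makes $\Phi$ vanish on $\{0,1\}^M$. That forces each $A_t$ to be the multilinear extension of the satisfying assignment. Dividing successively by $w_1^2-w_1,\dots,w_M^2-w_M$ then produces the $H_i$. They are unique, since in a representation of $0$ the degree in $w_1$ forces $H_1=0$, then the degree in $w_2$ forces $H_2=0$, and so on.

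Form a tuple of $s=O(NM^3)$ polynomials that lists all these coordinates with their first and second partial derivatives. Because $q>D$, the three conditions become \emph{point constraints}: polynomial equations in $w$ and the value of the tuple at $w$. Their degree is at most $4D$ after substituting any tuple of degree at most $D$. The \emph{line constraints} say that, for each entry $Q$ of order $0$ or $1$, the derivative of $Q$ in a direction $v$ equals $\sum_iv_iQ_i$, where $Q_i$ is the entry meant to be $\partial_iQ$. Exactly one tuple $P^*$ of degree at most $D$ satisfies all constraints identically.

From now on a \emph{line} has a direction $v$ with $v_1=1$. There are $q^{2M-2}$ lines, and $q^{M-1}$ through each point. A \emph{label} of $\ell$ is an $s$-tuple of polynomials on $\ell$, of degree at most $D$, that satisfies the point and line constraints identically along $\ell$. The label $P^*|_\ell$ is \emph{true} and all others are \emph{wrong}. By the Schwartz--Zippel lemma, a tuple of degree at most $D$ that restricts to a label on more than a $4D/q$ fraction of the lines equals $P^*$.

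\begin{lemma}\label{lem:agree}
Fix $\gamma>0$ and let $q$ be at least a sufficiently large polynomial in $D$ (depending on $\gamma$). Give some of the lines one wrong label $P_\ell$ each, and let $f:\F^M\to\F^s$. Then $P_\ell$ is defined and $P_\ell(w)=f(w)$ for at most a $\gamma$ fraction of the pairs $w\in\ell$.
\end{lemma}

\begin{proof}
Suppose not. Call $w$ \emph{good} if at least a $\gamma/2$ fraction of the lines through $w$ agree with $f(w)$. The good points alone account for agreement $\gamma/2$. Redefine $f$ at the other points uniformly at random. The probability that some tuple of degree at most $D$ agrees with $f$ at $\gamma q^M/16$ or more of those points is at most $q^{s(D+1)^M}2^{q^M}q^{-s\gamma q^M/16}<1$. Fix an outcome in which this does not happen.

Apply Theorem~\ref{thm:ldt} to the function $\langle u,f(w)\rangle$ on $\F^{M+s}$. A line that projects onto a labeled line $\ell$ carries the polynomial $\langle u,P_\ell(w)\rangle$, of degree at most $D+1$. The agreement is at least $(1-1/q)\gamma/2$. So some $Q(w,u)$ of degree at most $D+1$ agrees with the function on a $\gamma/3$ fraction of the pairs. For at least a $\gamma/4$ fraction of the $w$, the agreement in $u$ exceeds $(D+1)/q$, and then $Q(w,\cdot)=\langle\cdot,f(w)\rangle$ as polynomials. Let $\bar Q(w)$ be the vector of coefficients of the terms of $Q$ that are linear in $u$. It has degree at most $D$, and it equals $f$ on a set of good points of density at least $\gamma/8$.

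Hence $P_\ell(w)=\bar Q(w)$ for a $\gamma^2/16$ fraction of the pairs. So a $\gamma^2/32$ fraction of the lines agree with $\bar Q$ on more than $D$ points, and these satisfy $P_\ell=\bar Q|_\ell$. It follows that $\bar Q=P^*$. Then those labels are true, a contradiction.
\end{proof}

\subsection{Properties of the clustering instance}

Let $\eps>0$ be a small constant, and let $t$ be an even constant with $2^{t-1}/t!\le\eps$. Put $T=\lceil16/\eps^3\rceil$ and $\gamma=\eps^3/(16T)$. Choose $q=\poly(m)$ so that Lemma~\ref{lem:agree} applies and $D/q\le\eps^2/4$. Let $\mathcal H$ be a $t$-wise independent family of maps $\F^s\to\F^{M-1}$ of size $q^{st}$. (Take the polynomials of degree less than $t$ over $\F_{q^s}$, followed by a linear projection.) At a point $w$, we identify $\F^{M-1}$ with the lines through $w$.

The facilities are the pairs $(\ell,P)$ with $P$ a label of $\ell$. The clients are the pairs $(w,h)\in\F^M\times\mathcal H$. Facility $(\ell,P)$ \emph{covers} client $(w,h)$ if $w\in\ell$ and $h(P(w))=\ell$. Their distance is $1$ in that case and $3$ otherwise. Two distinct clients, or two distinct facilities, are at distance $2$. This is a metric. Let $k$ be the number of lines. The set $O$ of true labels covers every client exactly once.

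\begin{lemma}\label{lem:cover}
Let $|S|\le k$ and $\mu=|S\setminus O|/k$. Let $\mathsf U$ be the fraction of clients not covered by $S$, and $\mathsf A$ the fraction covered by $S\setminus O$. With $\theta=1/(e-1)$, we have $\mathsf U+\mathsf A\ge\mu$ and $\mathsf U-\theta\mathsf A\ge-5\eps\mu$.
\end{lemma}

\begin{proof}
For a point $w$, let $\delta_w$ be the fraction of lines through $w$ whose true label is missing from $S$. Let $\tau_w$ be the average number of wrong labels in $S$ on a line through $w$. Then $\E\delta_w\ge\mu=\E\tau_w$. A client whose true center is missing is counted in $\mathsf U$ or in $\mathsf A$, which gives the first claim.

Let $L_b$ be the set of lines through $w$ that have a wrong label in $S$ with value $b$ at $w$, and let $\pi_b$ be its density. Put $b^*=P^*(w)$, $\pi^*_w=\pi_{b^*}$ and $\pi_w=\max_{b\ne b^*}\pi_b$. A wrong label agrees with the true one on at most $D$ points, so $\E\pi^*_w\le\mu D/q\le\eps\mu/2$. We claim that
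\begin{equation}\label{eq:popular}
\E\big[\tau_w\pi_w\one(\tau_w\le2)\big]\le\eps\mu .
\end{equation}
Suppose first that $\mu\le\eps^2/4$. Let $Z_w\ge\pi_w$ be the fraction of lines through $w$ with some wrong label in $S$. The walk that moves from a point to a random point of a random line through it has nontrivial eigenvalues at most $1/q$; they are the numbers $\Pr_v[\langle\zeta,v\rangle=0]$ for $\zeta\ne0$. So $\E Z_w^2\le\mu(\mu+1/q)$. Also $\E[\tau_w^2\one(\tau_w\le2)]\le2\mu$, and Cauchy--Schwarz gives~\eqref{eq:popular}. Suppose next that $\mu>\eps^2/4$. At most a $1/T$ fraction of the lines have more than $T$ wrong labels in $S$. The wrong labels on the other lines split into $T$ partial labelings. Apply Lemma~\ref{lem:agree} to each, with $f(w)$ the value attaining $\pi_w$. We get $\E\pi_w\le1/T+T\gamma\le\eps^3/8$, and~\eqref{eq:popular} follows.

Now fix $w$ with $\tau=\tau_w\le2$, and let $V$ be the event that $h(b)\notin L_b$ for all $b\ne b^*$. Condition on $h(b^*)$ and truncate inclusion--exclusion at order $t-1$. Since $\sum_b\pi_b\le\tau$, this gives
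\[
\Pr[V\mid h(b^*)]\ \ge\ \prod_{b\ne b^*}(1-\pi_b)-\frac{\tau^t}{t!}\ \ge\ e^{-\tau}-\tau(\pi_w+\eps)=:v_0 .
\]
So the clients at $w$ have $\mathsf U_w\ge\delta_wv_0-\pi^*_w$ and $\mathsf A_w\le1-v_0+\pi^*_w$. For $\delta\in[0,1]$ we have $(\delta+\theta)e^{-\tau}-\theta\ge\theta(\delta-\tau)$. Indeed, the inequality is linear in $\delta$, and at the two endpoints it reads $e^{-\tau}\ge1-\tau$ and $e^{1-\tau}\ge2-\tau$. Therefore
\[
\mathsf U_w-\theta\mathsf A_w\ge\theta(\delta_w-\tau_w)-2\tau_w(\pi_w+\eps)-2\pi^*_w .
\]
If $\tau_w>2$, then $\mathsf U_w-\theta\mathsf A_w\ge-\theta\ge\theta(\delta_w-\tau_w)$. Averaging over $w$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

The inequality $\beta<\rho_p$ is equivalent to $\theta':=(\beta-1)/(3^p-\beta)<\theta$. Put $b=(\theta-\theta')/(1+\theta)$ and choose $\eps<b/5$. Consider any $\alpha$-perturbation. Since $\alpha<3$, the best assignment to $O$ is unique and unchanged. Let $S\ne O$ with $|S|\le k$. Compared with $O$, a client covered by $S\setminus O$ saves at most $\beta-1$. An uncovered client loses at least $3^p-\beta$, and any other client pays the same. So $S$ is strictly worse if $\mathsf U-\theta'\mathsf A>0$. When $\mu=0$ we have $\mathsf A=0<\mathsf U$. When $\mu>0$, Lemma~\ref{lem:cover} gives
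\[
\mathsf U-\theta'\mathsf A=(1-b)(\mathsf U-\theta\mathsf A)+b(\mathsf U+\mathsf A)\ge(b-5\eps)\mu>0 .
\]
The instance is therefore $\alpha$-perturbation resilient, and its optimum reveals the satisfying assignment.

The number $k$ depends only on $m$ and the fixed constants. The instance has size $2^{O(sD\log q)}=2^{O(Nm^5)}$ and can be built in time polynomial in that bound. For large $m$, an $f(k)\poly(n)$-time algorithm would find the assignment in time less than $2^{\delta_0n_0}$. \qed

\section{A Polynomial-Time Algorithm below $\beta_0$}\label{sec:poly}

We choose rational constants in the following order. First $\eta=1/(2+2\beta_0)$. Then $L$ is large and $\kappa=1/(8L)$. Then $\tau$ is small and $\sigma=\eps=\tau^2$. Then $C_0$ is large, and finally $N$ is large. We take $\beta=\beta_0-\sigma$. Constants in $O(\cdot)$ depend only on $p$. If $k<5N$, we solve the instance by enumeration.

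\subsection{The cutting planes}

For a client $j$ and distinct facilities $o,i$, put $r=d(j,o)$ and $d=d(j,i)$, and define
\begin{gather*}
w=r^p+d^p,\qquad a=(\beta_0r^p-d^p)_+,\qquad b=(d^p-\beta_0r^p)_+,\\
s=b+(r^p-\beta_0d^p)_+,\qquad f=3^{p-1}(2r^p+d^p)-\beta_0r^p .
\end{gather*}
If $o$ is the center of $j$, then $a$ is the gain from moving to $i$, and $f$ bounds the loss from closing $o$. The quantities $w$ and $s$ are symmetric in $o$ and $i$. Let primes denote the values with $o$ and $i$ exchanged. Direct calculation gives
\begin{equation}\label{eq:pair}
\begin{gathered}
f+f'=(\beta_0-1)w,\qquad a+a'=(\beta_0-1)w+s,\\
f-b\ \ge\ \min(r,d)^p\ \ge\ 2\eta(w-s).
\end{gathered}
\end{equation}
For $(x,y)\in\mathcal P$ define
\[
\psi_{jo}(x)=\sum_{i\ne o}x_{ji}\Big[f-a+\frac s4+\tau\Big(\frac{1-x_{jo}-x_{ji}}2\,a-(1-x_{jo})f+\eta w\Big)\Big].
\]

\begin{lemma}\label{lem:self}
$\sum_{o\in F}x_{jo}\psi_{jo}(x)\le0$ for every client $j$.
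\end{lemma}

\begin{proof}
Fix an unordered pair $\{o,i\}$ and let $z=x_{jo}+x_{ji}\le1$. The coefficient of $x_{jo}x_{ji}$ obtained by adding the two brackets is
\[
-\frac s2+\tau\Big[(1-z)\frac{s-(\beta_0-1)w}2-x_{ji}f-x_{jo}f'+2\eta w\Big].
\]
By~\eqref{eq:pair}, $f,f'\ge2\eta(w-s)$. Also $2\eta\le1/2\le(\beta_0-1)/2$. So the expression in square brackets is at most $s/2$, and the coefficient is at most $0$.
\end{proof}

\begin{lemma}\label{lem:cut}
There is a constant $C$ such that $\sum_j\psi_{j,o(j)}(x)\ge\frac{\eta\tau}2\Gamma(x)-CG_N$ for all $(x,y)\in\mathcal P$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}, given Lemma~\ref{lem:cut}]
Let $\zeta$ be the $p$-th power of the smallest positive distance, so that $\zeta\le G_N$. Run the ellipsoid method in the affine hull of $\mathcal P$. If the current center is outside $\mathcal P$, cut by a violated constraint. Otherwise record the center $(x,y)$ and keep the half-space $\{(x',y'):\langle\psi(x),x'-x\rangle\ge0\}$. (Stop if this function is constant on $\mathcal P$.) This use of the method is modeled on~\cite{PR,NOR}.

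Let $z^*=(x^*,y^*)$ be the optimal integral solution. Suppose every recorded point has $\langle\psi(x),x^*-x\rangle>\zeta$. Then $(1-\vartheta)z^*+\vartheta\mathcal P$ survives all cuts, for some $\vartheta>0$ with $\log(1/\vartheta)$ polynomial in the input size. By the usual volume bound this is impossible after polynomially many steps.

So some recorded point has $\langle\psi(x),x^*\rangle\le\langle\psi(x),x\rangle+\zeta\le G_N$, by Lemma~\ref{lem:self}. Lemma~\ref{lem:cut} bounds its changed cost by a constant times $G_N$. Apply Lemma~\ref{lem:recover} to every recorded point and return the cheapest solution.
\end{proof}

The rest of the section proves Lemma~\ref{lem:cut}. We move randomly from $O$ a fraction $\tau$ of the way towards $(x,y)$, and then apply resilience to the result.

\subsection{A random hybrid solution}

Let $\delta_o=1-y_o$ for $o\in O$. For $i\ne o$ define
\[
K_{oi}=\min\big\{1,\ L\,(1-d(o,i)/R_o)_+\big\},\qquad\text{where $R_o$ is chosen so that }\sum_{i\ne o}y_iK_{oi}=\delta_o .
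\]
If $\delta_o>0$, such an $R_o$ exists by continuity and Lemma~\ref{lem:basic}(c). If $\delta_o=0$ we set $R_o=0$ and $K_{oi}=0$.

Every center \emph{owns} itself. A facility $i\notin O$ with $\max_oK_{oi}\ge1/2$ is owned by a center attaining the maximum. The remaining facilities have no owner. A center \emph{follows} each facility that it does not own. Let $\Lambda_i$ be the sum of $K_{oi}$ over the followers $o$ of $i$, and let $T=\sum_iy_i\Lambda_i$. Call $i$ a \emph{hub} if $\Lambda_i>1/\eps$. We make the following independent choices.
\begin{enumerate}
\item Each center $o$ holds a \emph{lottery} with mutually exclusive outcomes. For each $i\ne o$ that it owns, with probability $\tau y_i(K_{oi}+\kappa)$ it switches $i$ on and is \emph{replaced} by $i$. With probability $\tau y_i(1-K_{oi})$ it only switches $i$ on. With probability $(1+\kappa)\tau y_o$ it switches itself on and is \emph{locked}. The facilities owned by $o$ have $y$-mass at most $2\delta_o+y_o\le2$, so these probabilities sum to at most $4\tau$.
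\item Each unowned facility $i$ is switched on with probability $\tau y_i$.
\item Each hub $i$ has a \emph{spare copy}, which is on with probability $\min\{1,2\eps\tau y_i\Lambda_i\}$.
\end{enumerate}
The \emph{trigger} of $i$ is its spare copy if $i$ is a hub, and its switch otherwise. Let $q_i\ge\tau y_i$ be the probability that the trigger is on. Two triggers are independent or mutually exclusive.

Each center $o$ \emph{accepts} each facility $i$ that it follows, independently with a probability $z_{oi}$. If $o$ is neither locked nor replaced in its lottery, it scans these facilities in a fixed order. It is replaced by the first accepted one whose trigger is on. We choose the $z_{oi}$ in scanning order so that
\[
\Pr[o\text{ is replaced by }i]=(1+3\eps)\tau y_iK_{oi}\qquad\text{for every $i$ that $o$ follows.}
\]
This can be done with $q_iz_{oi}\le2\tau y_iK_{oi}$, and hence with $z_{oi}\le2K_{oi}$. Indeed, by induction and a union bound, if the trigger of $i$ is on then the scan reaches $i$ with probability at least $1-4\tau-2\tau$. Moreover, $\tau y_iK_{oi}/q_i\le1/(1+\kappa)$ in all three cases, so $z_{oi}\le1$ for small $\tau$.

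Let $S$ consist of the centers that were not replaced and the facilities whose switch or spare copy is on.

\begin{lemma}\label{lem:count}
$\Pr[|S|>k+C_0]=O(1/(\eps^2C_0))$.
\end{lemma}

\begin{proof}
We have $|S|\le k+Z_1-Z_2$. Here $Z_1$ counts the spare copies that are on and the facilities outside $O$ that are switched on without replacing an owner. The variable $Z_2$ counts the centers replaced during their scans. Since $\sum_{i\notin O}y_i=\sum_o\delta_o=\sum_o\sum_{i\ne o}y_iK_{oi}$, we get $\E Z_1\le(1+2\eps)\tau T$. Also $\E Z_2=(1+3\eps)\tau T$. As $Z_1$ is a sum of independent indicators, $\Var Z_1\le\E Z_1$.

We bound $\Var Z_2$ by the Efron--Stein inequality. Let $N_i$ be the number of centers that accept $i$. If $q_i<1$, then $\E N_i\le2/\eps$, so $\E N_i^2\le3\E N_i/\eps$. Also $\sum_iq_i\E N_i\le2\tau T$. Resampling a lottery, a switch or a spare copy can affect only the centers that accept its old or new trigger, and the center holding the lottery. The latter affects $Z_2$ only if it is replaced in its scan before or after the resampling. The same is true of a center whose acceptances are resampled. Hence $\Var Z_2=O(\tau T/\eps)$. By Chebyshev's inequality the probability is at most $O(\tau T/\eps)/(C_0+\eps\tau T)^2=O(1/(\eps^2C_0))$.
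\end{proof}

\subsection{The cost of one client}

Fix a client $j$, and let $o=o(j)$ and $r=r_j$. Sums run over $i\ne o$. We write $x_i=x_{ji}$, $K_i=K_{oi}$, $\delta=\delta_o$ and $R=R_o$, and we write $w_i,a_i,b_i,s_i,f_i$ for the quantities of the pair $(o,i)$. Put $m=\sum x_i=1-x_{jo}\ge\delta$, and
\[
\chi_j=\sum x_iw_i,\qquad A=\sum x_i(f_i+s_i/8),\qquad B=\sum x_iK_iw_i,\qquad Q=\sum y_iK_i^2b_i .
\]
Note that $\sum_j\chi_j=\Gamma(x)$. The next lemma shows that large values of $K_i$ come with slack.

\begin{lemma}\label{lem:taper}
$\sum y_iK_ib_i\le A-\eta B/8-Q/L$.
\end{lemma}

\begin{proof}
We may assume $\delta>0$. Let $t(z)=((r+z)^p-\beta_0r^p)_+$, which is convex and nondecreasing with $t(0)=0$. Put $t_i=t(d(o,i))$ and $\bar t=t(R)$. The triangle inequality and convexity give $b_i\le t_i\le f_i$. Let $x_i'=x_i\delta/m\le y_i$. Since $\sum y_iK_i=\sum x_i'$,
\[
\sum y_iK_it_i=\sum x_i't_i-\sum(y_i-x_i')K_i(\bar t-t_i)+\sum x_i'(1-K_i)(\bar t-t_i).
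\]
If $K_i>0$, then $d(o,i)\le(1-K_i/L)R$, so $\bar t-t_i\ge K_i\bar t/L\ge K_ib_i/L$. If $0<K_i<1$, then $R\le(1+2K_i/L)d(o,i)$, so $\bar t-t_i=O(K_iw_i/L)$. If $K_i=0$, then $\bar t-t_i\le0$. Now use $\sum y_iK_ib_i\le\sum y_iK_it_i-\sum x_i'K_i(t_i-b_i)$ and $\sum x'_iK_i^2b_i\le B$. We obtain
\[
\sum y_iK_ib_i+\frac QL\ \le\ \sum x_i'\big((1-K_i)t_i+K_ib_i\big)+O\Big(\frac BL\Big)\ \le\ \sum x_i\big(f_i-K_i(f_i-b_i)\big)+O\Big(\frac BL\Big).
\]
By~\eqref{eq:pair}, $K_i(f_i-b_i)\ge K_i(f_i-b_i)/8\ge\eta K_iw_i/4-s_i/8$. Take $L$ large enough that the last error term is at most $\eta B/8$.
\end{proof}

Let $H$ be a random subset of the facilities $i\ne o$ that are switched on, thinned by fresh coins so that $\Pr[i\in H]=\tau x_i$. If $o$ is replaced by $\pi$, let $\phi(j)$ be the nearest facility of $H\cup\{\pi\}$. Otherwise let $\phi(j)$ be the facility of $H$ with the largest $a_i$ if that value is positive, and $o$ if not. The contribution of $j$ to $X(\phi)$ is at most
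\[
X_j:=-\max_{i\in H}a_i+\one(o\text{ is replaced})\min_{i\in H\cup\{\pi\}}b_i+\sigma r^p\,\one(\phi(j)\ne o),
\]
where an empty maximum is $0$.

\begin{lemma}\label{lem:client}
$\E X_j\le\tau\psi_{jo}(x)-\frac34\eta\tau^2\chi_j$. Moreover, the expected contribution of $j$ to $\ch(\phi)$ is $O(\chi_j)$.
\end{lemma}

\begin{proof}
Let $\omega_i=\Pr[\pi=i]$. Owned facilities have $K_i\ge1/2$, so $\omega_i\le\tau y_i((1+3\eps)K_i+4\kappa K_i^2)$ and $\sum\omega_i\le3\tau m$. By Lemma~\ref{lem:taper},
\begin{equation}\label{eq:Phi}
\Phi:=\sum\omega_ib_i\le\tau\big[(1+3\eps)A-\eta B/8-Q/(2L)\big].
\end{equation}
Since $w_i\le(1+\beta_0)r^p+b_i$ and $A=O(\chi_j)$, the claim about $\ch(\phi)$ follows. We now bound the three terms of $X_j$. The third has expectation $O(\sigma\tau)\chi_j$.

\medskip\noindent{\bf The first term.}
The maximum is at least $\sum_{i\in H}a_i-\sum_{\{i,i'\}\subseteq H}\min(a_i,a_{i'})$, and $\Pr[i,i'\in H]\le\tau^2x_ix_{i'}$. So the first term has expectation at most
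\[
-\tau\sum x_ia_i+\frac{\tau^2}2\sum x_i(m-x_i)a_i .
\]

\noindent{\bf The second term.}
We may assume $\delta>0$. Partition the facilities into \emph{groups}: one for each lottery, and a singleton for each unowned facility. Let $g(i)$ be the group of $i$. Put $\hat x_i=x_i(1-2K_i)_+$ and $\hat m=\sum\hat x_i$. Note that $\hat x$ vanishes on the facilities owned by $o$.

Condition on $\pi=i$, and let $V$ be the set of facilities outside $g(i)\cup g(o)$. The conditioning says at most that certain triggers were not both on and accepted by $o$. So the groups in $V$ remain independent. Each $i'\in V$ lies in $H$ with conditional probability at least $\tau x_{i'}(1-z_{oi'})\ge\tau\hat x_{i'}$ and at most $2\tau x_{i'}$. Hence $H$ meets $V$ with probability at least $(1-\tau)\tau(\hat m-\hat x(g(i)))$. The minimum in $X_j$ is at most $b_i$ if $H\cap V=\emptyset$, and at most $\sum_{i'\in H\cap V}b_{i'}$ otherwise. So the second term has expectation at most
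\begin{equation}\label{eq:second}
\big(1-(1-\tau)\tau\hat m\big)\Phi+\tau\sum\omega_ib_i\,\hat x(g(i))+6\tau^2\sum x_is_i .
\end{equation}

Only followed facilities contribute to the middle term, and they have $\omega_i\le2\tau y_iK_i$. Use $2\tau K_i\hat x(g)\le K_i^2/(4L)+4L\tau^2\hat x(g)^2$. Every group has $y$-mass at most $2$, and $b_i\le\bar t$ whenever $K_i>0$. So the middle term is at most $\tau Q/(4L)+8L\tau^3\hat m\bar t$. If $\hat x_i>0$, then $K_i<1$, so $R\le2d(o,i)$ and $\bar t=O(w_i)$. Hence $\hat m\bar t=O(\chi_j)$.

The factor in front of $\Phi$ lies in $[1/2,1]$. By~\eqref{eq:Phi}, the first term of~\eqref{eq:second} is at most
\[
\tau\big[A-\tau\hat mA-\eta B/16-Q/(4L)+O(\tau^2)\chi_j\big].
\]
Finally, $m-\hat m\le2\sum x_iK_i$ and $A=O(r^p+\sum x_is_i)$. Therefore $(m-\hat m)A=O(B+\sum x_is_i)$. For small $\tau$ we can replace $\hat m$ by $m$, paying with the term $\eta B/16$ and a further $O(\tau)\sum x_is_i$.

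\medskip
Adding the three terms, the multiples of $Q$ cancel and we get
\[
\E X_j\le\tau\Big[\sum x_i\Big(f_i-a_i+\frac{s_i}4\Big)-\tau m\sum x_if_i+\frac\tau2\sum x_i(m-x_i)a_i+O(L\tau^2)\chi_j\Big].
\]
The bracket equals $\psi_{jo}(x)-\eta\tau\chi_j+O(L\tau^2)\chi_j$, and $\tau$ is small compared with $\eta/L$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cut}}

Write $\Gamma=\Gamma(x)$ and $\bar X=\sum_jX_j\ge X(\phi)$. Let $\mathcal B$ be the event $|S|>k+C_0$. Outside $\mathcal B$, Lemma~\ref{lem:extra} applies. Together with $\E\ch(\phi)=O(\Gamma)$ it gives
\[
\E[\bar X\,\one(\neg\mathcal B)]\ge-O(C_0/N)\Gamma-O(C_0)G_N .
\]

On $\mathcal B$ we use the bound $X_j\ge-\sum_{i\in H}(\beta r_j^p-c_{ji})_+$. The event $\mathcal B$ does not depend on the thinning coins. Averaging over them gives $\E[\bar X\,\one(\mathcal B)]\ge-\E[Y\one(\mathcal B)]$, where
\[
Y=\sum_i\one(i\text{ is switched on})\,g_i,\qquad
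g_i=\sum_{j:\,o(j)\ne i}\frac{\tau x_{ji}}{\Pr[i\text{ is switched on}]}\,(\beta r_j^p-c_{ji})_+ ,
\]
and $i$ ranges over the facilities with $y_i>0$. We have $\E Y=O(\Gamma)$. Each fraction is at most $1$, so $g_i=O(G_N)$ by Lemma~\ref{lem:basic}(d). Two switches are independent or mutually exclusive, so $\E Y^2=O(\Gamma^2+G_N\Gamma)$. By Cauchy--Schwarz and Lemma~\ref{lem:count}, $\E[Y\one(\mathcal B)]=O\big((\Gamma+G_N)/(\eps\sqrt{C_0})\big)$.

Choose $C_0$ and then $N$ so large that $\E\bar X\ge-\frac14\eta\tau^2\Gamma-O(C_0)G_N$. By Lemma~\ref{lem:client}, $\E\bar X\le\tau\sum_j\psi_{j,o(j)}(x)-\frac34\eta\tau^2\Gamma$. Comparing the two bounds proves the lemma. \qed

\begin{thebibliography}{99}\small
\bibitem{Ang} H. Angelidakis. \emph{Shortest path queries, graph partitioning and covering problems in worst and beyond worst case settings}. PhD thesis, TTIC, 2018. arXiv:1807.09389.
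\bibitem{AMM} H. Angelidakis, K. Makarychev, Y. Makarychev. Algorithms for stable and perturbation-resilient problems. STOC 2017.
\bibitem{ABS} P. Awasthi, A. Blum, O. Sheffet. Center-based clustering under perturbation stability. \emph{Inf. Process. Lett.} 112, 2012.
\bibitem{BHW} M.-F. Balcan, N. Haghtalab, C. White. $k$-center clustering under perturbation resilience. ICALP 2016.
\bibitem{BaL} M.-F. Balcan, Y. Liang. Clustering under perturbation resilience. ICALP 2012.
\bibitem{BR} S. Ben-David, L. Reyzin. Data stability in clustering: a closer look. \emph{Theor. Comput. Sci.} 558, 2014.
\bibitem{BS} E. Ben-Sasson, M. Sudan. Short PCPs with polylog query complexity. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{BL} Y. Bilu, N. Linial. Are stable instances easy? ICS 2010.
\bibitem{Buhai} R.-D. Buhai et al. A better-than-2 approximation for $k$-median, Parts I and II. arXiv:2610.18144 and arXiv:2610.17172, 2026.
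\bibitem{Byrka1} J. Byrka, Y. Guo, Y. Hu, S. Li, C. Wan, Z. Wang. $k$-clustering via iterative randomized rounding. arXiv:2604.06046, 2026.
\bibitem{Byrka2} J. Byrka et al. Iterative randomized rounding for $k$-median in general and Euclidean metrics. arXiv:2610.31229, 2026.
\bibitem{CIKP} C. Calabro, R. Impagliazzo, V. Kabanets, R. Paturi. The complexity of Unique $k$-SAT: an isolation lemma for $k$-CNFs. \emph{J. Comput. Syst. Sci.} 74, 2008.
\bibitem{CG} C. Chekuri, S. Gupta. Perturbation resilient clustering for $k$-center and related problems via LP relaxations. APPROX 2018. arXiv:1806.04202.
\bibitem{CGLSS} V. Cohen-Addad, F. Grandoni, E. Lee, C. Schwiegelshohn, O. Svensson. A $(2+\eps)$-approximation algorithm for metric $k$-median. STOC 2025.
\bibitem{CGKLL} V. Cohen-Addad, A. Gupta, A. Kumar, E. Lee, J. Li. Tight FPT approximations for $k$-median and $k$-means. ICALP 2019.
\bibitem{CS} V. Cohen-Addad, C. Schwiegelshohn. On the local structure of stable clustering instances. FOCS 2017.
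\bibitem{Feige} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.
\bibitem{FKS} Z. Friggstad, K. Khodamoradi, M. Salavatipour. Exact algorithms and lower bounds for stable instances of Euclidean $k$-means. SODA 2019.
\bibitem{GLRSW} V. Guruswami, B. Lin, X. Ren, Y. Sun, K. Wu. Parameterized inapproximability hypothesis under exponential time hypothesis. STOC 2024.
\bibitem{HKSS} P. Harsha, M. Kumar, R. Saptharishi, M. Sudan. An improved line-point low-degree test. FOCS 2024. arXiv:2311.12752.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{JMS} K. Jain, M. Mahdian, A. Saberi. A new greedy approach for facility location problems. STOC 2002.
\bibitem{LS} S. Li, O. Svensson. Approximating $k$-median via pseudo-approximation. \emph{SIAM J. Comput.} 45, 2016.
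\bibitem{MM} K. Makarychev, Y. Makarychev. Certified algorithms: worst-case analysis and beyond. ITCS 2020.
\bibitem{NOR} A. Nemirovski, S. Onn, U. Rothblum. Accuracy certificates for computational problems with convex structure. \emph{Math. Oper. Res.} 35, 2010.
\bibitem{OAI} OpenAI. The approximation threshold for metric $k$-median. Preprint, github.com/openai/math, September 2026.
\bibitem{PR} C. Papadimitriou, T. Roughgarden. Computing correlated equilibria in multi-player games. \emph{J. ACM} 55, 2008.
\bibitem{Par} O. Paradise. Smooth and strong PCPs. ITCS 2020.
\bibitem{RR} S. Ravichandran, L. Reyzin. Exact sum-of-radii clustering under any constant stability. arXiv:2611.03547, 2026.
\end{thebibliography}

\appendix
\section{Omitted proofs from Section~\ref{sec:prelim}}\label{app}

\subsection{Proof of Lemma~\ref{lem:basic}}

Multiplying every $d(j,o(j))$ by $\alpha$ produces the costs $c^*$, and the optimum stays the unique optimum. This gives (a) and the first part of (b). The second part follows from $\alpha r_j<d(j,\nu(o(j)))\le r_j+\Delta_{o(j)}$. If (c) failed, adding, deleting or exchanging a facility, or reassigning a client, would give a second optimum.

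The sum in (d) is $0$ for $i\in O$, by (b). For $i\notin O$, open $i$ and close $o$. Send every client with a positive term to $i$, and send the remaining clients of $C_o$ to $\nu(o)$. By (a), the sum is at most $\sum_{j\in C_o}(r_j+\Delta_o)^p$, which is $O(n_o\Delta_o^p)$ by (b). \qed

\subsection{Proof of Lemma~\ref{lem:extra}}

Let $S$ be the set of facilities used. We may assume $k<|S|=k+t$. Let $\pi(o)$ be a facility of $S$ nearest to $o$; then $\pi(o)=o$ if $o\in S$. We choose a set $\mathcal D\subseteq S$ of size $N$ and a set $I\subseteq O$.

If at least $N$ facilities of $S$ are outside the image of $\pi$, let $\mathcal D$ be $N$ of them and let $I=\emptyset$. Otherwise the image has more than $k-N$ elements, so at most $2N$ centers share their image with another center. Among the $5N$ centers with the smallest $n_o\Delta_o^p$, at least $3N$ have an image of their own. The graph with edges $o\nu(o)$ is $3$-colorable, so these include a set $I$ of $N$ centers with $\nu(I)\cap I=\emptyset$. Let $\mathcal D=\pi(I)$.

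Close a uniformly random $t$-subset of $\mathcal D$. Consider a client $j\in C_o$ whose facility $\phi(j)$ is closed, and let $d=d(j,\phi(j))$. If $\pi(o)$ is open, send $j$ there, at distance at most $2r_j+d$. This happens only if $\phi(j)\ne o$. If $\pi(o)$ is closed, then $o\in I$ and $\pi(\nu(o))\notin\mathcal D$. Send $j$ to $\pi(\nu(o))$, at distance at most $2r_j+d+2\Delta_o$. Recall that $r_j=O(\Delta_o)$. So the excess grows in expectation by at most $O(t/N)\big(\ch(\phi)+\sum_{o\in I}n_o\Delta_o^p\big)$, and the sum over $I$ is at most $NG_N$. The new excess is nonnegative by Lemma~\ref{lem:basic}(a). \qed

\subsection{Proof of Lemma~\ref{lem:recover}}

Let $\theta=(1-1/\alpha)/40$, and let $B(i,h)$ be the set of facilities within distance $h$ of $i$. The \emph{core} of $o$ is $B(o,\theta\Delta_o)$. Let $u_o=(1-y(B(o,\theta\Delta_o)))_+$. Every client of $C_o$ has $x$-mass at least $u_o$ outside the core. So $\Gamma(x)\ge\sum_on_ou_o(\theta\Delta_o/2)^p$. Call $o$ \emph{good} if $n_o\Delta_o^p\ge G_N$ and $u_o\le1/3$. Since $\Gamma(x)\le CG_N$, there is a constant $C'$ such that
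\[
k-\sum_{o\text{ good}}(1-u_o)\le C' .
\]
In particular, at most $C'$ centers are not good.

Let $h_i$ be the least radius with $y(B(i,h_i))\ge2/3$. Scan the facilities in nondecreasing order of $h_i$, and select $i$ if $d(i,i')>8h_i$ for all previously selected $i'$. The balls $B(i,h_i)$ of the selected facilities are disjoint. A good center has $h_o\le\theta\Delta_o$. So it has a selected \emph{representative} $s_o$ with $d(s_o,o)\le8\theta\Delta_o$ and $h_{s_o}\le\theta\Delta_o$. The ball of $s_o$ lies in $B'_o=B(o,9\theta\Delta_o)$, and the sets $B'_o$ are disjoint.

We bound the number of other selected facilities. The mass outside the good cores is at most $C'$, so at most $3C'/2$ selected balls miss all of them. If the ball of $i\ne s_o$ meets the core of a good center $o$, then $8h_i<d(i,s_o)\le h_i+9\theta\Delta_o$. So this ball lies in $B'_o$. If there are $b_o\ge1$ such balls, then $y(B'_o)-1\ge\frac23(b_o+1)-1\ge b_o/3$. The nonnegative numbers $y(B'_o)-1+u_o$ sum to at most $C'$ over the good centers. Hence $\sum b_o\le3C'$.

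Try all ways of deleting at most $5C'$ selected facilities and adding at most $C'$ arbitrary ones so as to obtain $k$ facilities. One trial gives a set $\{s_o:o\in O\}$ with $d(s_o,o)\le8\theta\Delta_o$ for every $o$. Let $j\in C_o$ and $o'\ne o$. Then $\Delta_o,\Delta_{o'}\le d(o,o')\le2d(j,o')$, so Lemma~\ref{lem:basic}(b) gives
\[
d(j,s_{o'})-d(j,s_o)\ge(1-1/\alpha-32\theta)\,d(j,o')>0 .
\]
The Voronoi partition of this trial is therefore the optimal clustering. For each trial we output its Voronoi partition with the best facility for each part. The list contains the optimum. \qed

\end{document}
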